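# Surjective isometries between real Köthe function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the surjective isometries between real Köthe function spaces which are order-continuous or have the Fatou property. No rearrangement invariance is assumed. Each such space splits canonically into a band fibred by Hilbert spaces of dimension at least two and a complementary band. An isometry respects this splitting, acts fibre by fibre on the first band, and is a sum of at most four weighted composition operators on the second. The number four is best possible.

## 1. Introduction

Kalton and Randrianantoanina [9] proved that a surjective isometry of a real rearrangement-invariant (r.i.) space on $[0,1]$, other than $L_2$, is *elementary*, that is, of the form $Tx=a\cdot(x\circ\sigma)$. Our main theorem, which puts together Theorems 3.5 and 5.5, removes the symmetry hypothesis altogether.

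Köthe function spaces are taken as in [11, p. 28], over a Polish space with a $\sigma$-finite Borel measure; atoms are allowed. They are always real, and either order-continuous or with the Fatou property. We write $X'$ for the Köthe dual and $X(A)$ for the band of functions supported in $A$.

After a change of density we may suppose $X$ *normalized*: the measure is a probability, and $1$ has norm one in $X'$ and in $X''$. There is then a smallest $\sigma$-algebra $\mathcal F_X$ of measurable sets such that
$$\|x\|_{X''}=\|[x]\|_{X''}\quad\text{for all }x,\qquad\text{where }[x]=\mathbb E(x^2\mid\mathcal F_X)^{1/2}$$
(Proposition 3.1). Let $N_X$ be the largest set in $\mathcal F_X$ all of whose Borel subsets belong to $\mathcal F_X$. Its complement $H_X$ is the *Hilbert part* of $X$. It is null exactly when $X''$ has no nonzero skew-Hermitian operator. For example, $H_X$ is the whole space for $L_2$ and for $L_p(\ell_2)$, and it is null for every r.i. space on an interval other than $L_2$.

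**Theorem 1.1.** *Let $X,Y$ be real Köthe function spaces and let $T:X\to Y$ be a surjective isometry. Then $T$ maps $X(N_X)$ onto $Y(N_Y)$ and $X(H_X)$ onto $Y(H_Y)$. Moreover:*

*(1) There are Borel functions $a_k$ on $N_Y$ and Borel maps $\sigma_k:N_Y\to N_X$ such that, for every $x\in X$,*
$$Tx(t)=\sum_{k=1}^4a_k(t)\,x(\sigma_k(t))\qquad\text{a.e. on }N_Y.$$

*(2) There are an isomorphism $\Phi$ of the measure algebra $\mathcal F_X|H_X$ onto $\mathcal F_Y|H_Y$ and an $\mathcal F_Y$-measurable function $c>0$ on $H_Y$ such that*
$$T(\varphi x)=\Phi(\varphi)Tx,\qquad [Tx]=c\,\Phi([x])$$
*for all $x\in X(H_X)$ and all bounded $\mathcal F_X$-measurable $\varphi$ on $H_X$.*

*In (1), four cannot be replaced by three, even if $X=Y$ is isomorphic to $L_1[0,1]$ and has no Hilbert part.*

Symmetry of the range alone reduces the number of terms.

**Theorem 1.2.** *Let $Y$ be a real r.i. space on $(0,1)$ or $(0,\infty)$ whose norm is not a multiple of the $L_2$-norm. Let $T:X\to Y$ be a surjective isometry.*

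*(1) If $X$ is also an r.i. space on one of these intervals, then $Tx=a\cdot(x\circ\sigma)$, where $a\ne0$ a.e. and $\sigma$ is invertible and nonsingular in both directions, modulo null sets.*

*(2) If $X$ is any Köthe function space, then $Tx=a_1\cdot(x\circ\sigma_1)+a_2\cdot(x\circ\sigma_2)$. For every $Y$ there are $X$ and $T$ for which both terms are needed.*

For complex scalars, isometries are studied through Hermitian operators, following Lumer [13]; see [10], [17] and, for noncommutative spaces, [4]. In [17] Zaidenberg explains why the real case does not follow by complexification, and asks for extensions to more general Banach lattices.

In the real case, the theorem of [9] was extended to certain pairs of r.i. spaces on $[0,1]$ in [14]. The strongest result known to us is that of Guo and Huang [6]. They prove Theorem 1.2(1) when both spaces are r.i. and order-continuous, over arbitrary atomless localizable measure spaces, and they also treat noncommutative spaces. Theorem 1.2(1) needs no order continuity, and Theorem 1.1 needs no symmetry. Lattices isometric to $L_p$ were described by Bernau and Lacey [1]; Theorem 1.2(2) concerns the same question for any r.i. space.

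For purely atomic measures, the closest results are those of Rosenthal [15] and of Skorik and Zaidenberg [16]. The latter analyse isometry groups by means of rank-one reflections and Coxeter groups. The exceptional role of dimensions two and four goes back to Braverman and Semenov [2].

A nonatomic space need not have any isometric reflection of rank one. Our main step is to produce such reflections infinitesimally. We change the sign of $Tx$ on a small neighbourhood of a point $t$ and let the neighbourhood shrink. In the limit, this acts as a reflection on the "$t$-th rows" of $T$ and $(T^{-1})'$. If a row has five or more entries, the two rows turn out to be proportional, and this can happen only on the Hilbert part.

We borrow from [9] the pointwise positivity of norming pairs, its combination with a Liapunoff-type convexity argument, and the composition of isometries with rearrangements. The dichotomy between finite and dense reflection groups is used as in [16]. Section 3 uses Lumer's conjugation argument and the entropy function of [5] and [8].

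We do not treat non-$\sigma$-finite measures or non-surjective isometries. We also add nothing to the second assertion of [9, Theorem 1.1], on when $\sigma$ preserves measure.

## 2. Preliminaries on Köthe function spaces

Call $W:X\to Y$ *$\sigma$-continuous* if it has an adjoint $W':Y'\to X'$. We use two known facts about a space $X$ with the Fatou property.

* Every surjective isometry of $X$ onto itself is $\sigma$-continuous [9, Proposition 2.5].
* Every probability density $u$ factors as $u=xx^*$, with $x,x^*\geq0$ and $\|x\|_X=\|x^*\|_{X'}=1$ (Lozanovskii [12]; see also [5]).

Apply the first fact to $(x,y)\mapsto(T^{-1}y,Tx)$ on $X\oplus_1Y$. It shows that a surjective isometry $T$ between spaces with the Fatou property is $\sigma$-continuous, as is its inverse.

If one of $X,Y$ is order-continuous, then both are separable, and so both are order-continuous [11, 1.a.7]. In that case $T^*:Y'\to X'$ is a surjective isometry between spaces with the Fatou property. Its Köthe adjoint is a surjective isometry $X''\to Y''$ extending $T$. We may therefore assume the Fatou property throughout.

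Factor a strictly positive probability density as $u=ee^*$. Replacing the measure $\mu$ by $u\mu$ and $X$ by $\{f:fe\in X\}$ normalizes $X$. Then $L_\infty\subset X\subset L_1$ contractively, and the same holds for $X'$.

Finally, by a Borel embedding, we may suppose that all measures live on the Cantor set $\Delta$. Let $\mathcal A$ be the countable algebra of clopen sets, and let $\mathcal P_n$ be the partition into the $2^n$ basic *cells*. A *sign* is a locally constant function with values $\pm1$. We identify bounded functions with the corresponding multiplication operators.

**Lemma 2.1.** *Let $W:X\to Y$ be $\sigma$-continuous.*

*(a) If $|z_n|\le z\in X$ and $z_n\to0$ a.e., then $\|Wz_n\|_1\to0$.*

*(b) The set $\{W\varphi:|\varphi|\le1\}$ is uniformly integrable.*

*Proof* (cf. [9, Proposition 2.1]). The map $g\mapsto zW'g$ from $L_\infty$ to $L_1$ is weak\*-to-weak continuous. Hence the image of the unit ball is weakly compact, and so uniformly integrable. Since $\|W(\varphi z)\|_1=\sup_{|g|\le1}\int\varphi zW'g$, (a) follows. The same compactness argument for $W'$, with $z=1$, gives (b). ∎

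Let $x\in X$ be strictly positive. Every element of $X$ is obtained from the functions $hx$, with $h$ locally constant, by twice taking dominated a.e. limits. So identities between $\sigma$-continuous operators need only be checked on these functions. We refer to this as *density*.

For almost every $t$, the set function $A\mapsto W(\chi_Ax)(t)$ is additive on $\mathcal A$. We call it the *row* of $W$ at $t$. Its *support* $\Sigma_W(t)$ is the complement of the union of those clopen sets on all of whose clopen subsets it vanishes.

By density, for $A\in\mathcal A$ the set $\{t:A\cap\Sigma_W(t)=\emptyset\}$ is the largest set $B$, modulo null sets, with $\chi_BW\chi_A=0$. Thus $\Sigma_W(t)$ is a.e. independent of $x$. It is a.e. nonempty if $W$ is onto. A row with finite support is a combination, with nonzero coefficients, of the point masses at the points of its support.

**Lemma 2.2.** *Suppose $|\Sigma_W(t)|\le m$ a.e. on $B$. Then*
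$$Wx(t)=\sum_{k=1}^ma_k(t)x(\sigma_k(t))\quad\text{a.e. on }B\qquad(x\in X),$$
*where the $a_k,\sigma_k$ are Borel, and the points $\sigma_k(t)$ with $a_k(t)\ne0$ list $\Sigma_W(t)$ without repetition. If $D$ is a Borel set with $\chi_BW\chi_D=0$, in particular a null set, then $\Sigma_W(t)\cap D=\emptyset$ a.e. on $B$.*

*Proof.* List the support in lexicographic order. Let $a_k(t)$ be the mass at $\sigma_k(t)$ of the row formed with the function $1$, and pad with zero terms. These functions are Borel, and the formula holds for locally constant $x$. By Lemma 2.1 and a monotone class argument it holds for all bounded Borel $x$. Taking $x=\chi_{A\cap D}$ for all $A\in\mathcal A$ gives the last assertion. Truncation then gives the formula on $X$. ∎

Conversely, a formula of this kind, with distinct points and nonsingular maps, determines the supports: test it on the functions $\chi_A$.

**Lemma 2.3.** *Let $W:X\to Y$ be $\sigma$-continuous and let $\rho,\kappa$ be real Borel functions. Let $F_n$ be sets increasing to a set of full measure, on each of which $\rho$ is bounded. Suppose $W(\rho f)=\kappa Wf$ whenever $f$ is bounded and supported in some $F_n$. Then $W\chi_{\rho^{-1}(J)}=\chi_{\kappa^{-1}(J)}W$ for every Borel set $J\subset\mathbb R$.*

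*Proof.* For such $f$, iteration gives $W(q(\rho)f)=q(\kappa)Wf$ for polynomials $q$. Locally uniform approximation extends this to bounded continuous $q$. Lemma 2.1 extends it first to bounded Borel $q$, and then to all $f\in X$. ∎

## 3. The Hilbert part

A pair $(x,x^*)\in X\times X'$ is *norming* if $\|x\|=\|x^*\|=\int xx^*=1$. This forces $xx^*\ge0$ a.e. The pair is *positive* if $x,x^*>0$ a.e.

We define $\mathcal F=\mathcal F_X$ to be the $\sigma$-algebra generated by the null sets and the ratios $x^*/x$ of all positive norming pairs. It is also generated by the quotients of two such ratios, so it does not depend on the normalization. The measure algebra is separable, so we can fix positive norming pairs $(x_j,x_j^*)$, $j\ge0$, whose ratios generate $\mathcal F$. We take $(x_0,x_0^*)=(1,1)$.

Write $\mathbb E=\mathbb E(\cdot\mid\mathcal F)$, $[x]=(\mathbb Ex^2)^{1/2}$ and $(x|y)=\mathbb E(xy)$. Functions outside $X$ are given norm $\infty$.

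**Proposition 3.1.** *We have $\|x\|=\|[x]\|$ for every measurable $x$, and $\mathcal F$ is the smallest $\sigma$-algebra with this property, modulo null sets.*

*Proof.* Call a positive function *moderate* if it and its reciprocal are bounded. For a moderate probability density $u$, choose a factorization $u=x_ux_u^*$ into a positive norming pair, and put $\rho_u=x_u^*/x_u$. Both factors are integrable and their product is moderate, so their logarithms are integrable. Set $\psi(u)=\int u\log\rho_u$.

If $x\in X$ is positive and $\log x\in L_1$, Jensen's inequality gives
$$\int u\log\frac{x^2}{u}+\psi(u)=2\int u\log\frac{x}{x_u}\le2\log\int xx_u^*\le2\log\|x\|.\tag{3.1}$$
The corresponding inequality in $X'$ has $-\psi$ in place of $\psi$.

Let $v$ be another moderate density with $\mathbb Eu=\mathbb Ev$. Then $\int u\log\rho_v=\psi(v)$. So (3.1) with $x=x_v$ yields
$$\psi(u)-\psi(v)\le\int u\log\frac uv\le\int\frac{(u-v)^2}{v}.$$
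Divide the segment from $u$ to $v$ into $n$ equal parts and add these estimates. We get $\psi(u)-\psi(v)\le O(1/n)$. By symmetry $\psi(u)=\psi(v)$. In particular $\psi(u)=\psi(\mathbb Eu)$.

Now let $x$ be moderate. Choose a moderate $x'$ in the unit ball of $X'$ with $b=\int xx'$ close to $\|x\|$, and put $u=xx'/b$. The inequality in $X'$ shows that the left side of (3.1) is at least $2\log b$. Thus $2\log\|x\|$ is the supremum over $u$ of that left side.

For fixed $v=\mathbb Eu$, the conditional Jensen inequality gives
$$\int u\log\frac{x^2}u\le\int v\log\frac{[x]^2}v,$$
with equality for $u=vx^2/[x]^2$. Hence the supremum depends only on $[x]$, and $\|x\|=\|[x]\|$. For general $x$, apply this to $(|x|\wedge n)\vee\varepsilon$. Let $\varepsilon\to0$, and then let $n\to\infty$ using the Fatou property.

Suppose $\mathcal G$ is another $\sigma$-algebra with the property, and let $(x,x^*)$ be a positive norming pair. For $z=x^*\wedge n$, the function $[x]_{\mathcal G}\,z/[z]_{\mathcal G}$ has norm one. Pairing it with $x^*$ gives $\int[x]_{\mathcal G}[z]_{\mathcal G}\le1$. Therefore
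$$\int[x]_{\mathcal G}[x^*]_{\mathcal G}\le1=\int xx^*.$$
This is equality in the conditional Cauchy–Schwarz inequality, so $x^*/x$ is $\mathcal G$-measurable. ∎

**Lemma 3.2.** *If a surjective isometry $U$ of $X$ commutes with $\chi_F$ for every $F\in\mathcal F$, then $[Ux]=[x]$ for all $x$.*

*Proof.* Let $F=\{[Ux]>(1+\varepsilon)[x]\}$. Then $\|\chi_Fx\|=\|\chi_FUx\|\ge(1+\varepsilon)\|\chi_Fx\|$. So $\chi_Fx=0$ and $\chi_FUx=0$, and $F$ is null. Apply the same argument to $U^{-1}$. ∎

Let $\mathfrak g(X)$ be the set of *skew-Hermitian* operators: the bounded $K$ such that $e^{\tau K}$ is an isometry for all real $\tau$. Suppose $[e]=[f]=\chi_F$ and $(e|f)=0$. Put
$$K_{e,f}z=(z|e)f-(z|f)e.$$
If $\varphi$ is bounded and $\mathcal F$-measurable, then $\exp(\tau\varphi K_{e,f})$ is a fibrewise rotation and preserves $[\,\cdot\,]$. Hence $\varphi K_{e,f}\in\mathfrak g(X)$. Also, $-K_{e,f}^2$ is the projection $z\mapsto(z|e)e+(z|f)f$.

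**Lemma 3.3.** *Let $y\in X(H_X)$ and $F=\{[y]>0\}$. Put $e=y/[y]$ on $F$ and $e=0$ elsewhere. Then there is $f$ with $[f]=\chi_F$ and $(e|f)=0$.*

*Proof.* Every non-null $\mathcal F$-subset of $H_X$ contains a Borel set which is not in $\mathcal F$. By exhaustion, there is $A\subset H_X$ with $0<\mathbb E\chi_A<1$ a.e. on $H_X$. Normalizing $\chi_A$ and $\chi_{H_X\setminus A}$ gives $f_1,f_2$ with $[f_i]=\chi_{H_X}$ and $(f_1|f_2)=0$. Let $g=(e|f_1)f_2-(e|f_2)f_1$. Take $f=g/[g]$ where $[g]>0$, take $f=f_1$ on the rest of $F$, and take $f=0$ off $F$. ∎

**Proposition 3.4.** *Every $K\in\mathfrak g(X)$ commutes with $\chi_E$ for $E\in\mathcal F$. Moreover $X(N_X)$ is the intersection of the kernels of these operators, and $X(H_X)$ is the union of their ranges.*

*Proof.* The operator $K$ is the norm limit of $(e^{\tau K}-I)/\tau$, so it is $\sigma$-continuous. For a norming pair $(z,z^*)$, the function $\int z^*e^{\tau K}z$ has a maximum at $\tau=0$. Hence $\int z^*Kz=0$.

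Let $(x,x^*)$ be a positive norming pair, and let $A,A'$ be disjoint Borel sets. Apply the last identity to $(hx,hx^*)$, where $h=\varepsilon$ on $A$, $h=\varepsilon'$ on $A'$, and $h=1$ elsewhere. Multiply by $\varepsilon\varepsilon'$ and average over $\varepsilon,\varepsilon'=\pm1$. By linearity and uniform approximation, we obtain
$$\int kx^*K(hx)=-\int hx^*K(kx)\tag{3.2}$$
for all bounded $h,k$ with disjoint supports.

Put $\rho=x^*/x$ and $F_n=\{1/n\le x,x^*\le n\}$. Let $f,g$ be bounded, disjoint and supported in $F_n$. Using (3.2) first for $(x,x^*)$ and then for $(1,1)$, we get
$$\int\rho g\,Kf=-\int\rho f\,Kg=\int g\,K(\rho f).$$
So if $E=\rho^{-1}(J)$, the operator $W=\chi_{E^c}K\chi_E$ satisfies the hypothesis of Lemma 2.3 with $\kappa=\rho$. Thus $W=W\chi_E=\chi_EW=0$. The same holds for $E^c$, so $K$ commutes with $\chi_E$. The sets with this property form a $\sigma$-algebra, by Lemma 2.1. This proves the first assertion.

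Consequently $K$ preserves $X(H_X)$ and $X(N_X)$, and it acts on the latter as multiplication by a function $d$. Since $e^{\tau d}$ is an isometry, $d=0$. Conversely, if $y\in X(H_X)$, then $y=-K_{e,f}^2y$ with $e,f$ as in Lemma 3.3. Both descriptions follow. ∎

**Theorem 3.5.** *A surjective isometry $T:X\to Y$ maps $X(N_X)$ onto $Y(N_Y)$ and $X(H_X)$ onto $Y(H_Y)$, and satisfies Theorem 1.1(2).*

*Proof.* Since $T\mathfrak g(X)T^{-1}=\mathfrak g(Y)$, the first assertion follows from Proposition 3.4.

Let $E\in\mathcal F_X$ with $E\subset H_X$. The involution $R=T(1-2\chi_E)T^{-1}$ is the identity on $Y(N_Y)$ and commutes with $\mathfrak g(Y)$. Take $y\in Y(H_Y)$, choose $e,f,F$ as in Lemma 3.3, and put $K=K_{e,f}$. Then $R$ commutes with $K$, and with $\varphi K^2$ for every bounded $\mathcal F_Y$-measurable $\varphi$.

So $R$ preserves the range of $K^2$. On that range it commutes with $\mathcal F_Y$-measurable multipliers, the unbounded ones being handled by truncation. Write $Re=\alpha e+\beta f$, with $\alpha,\beta$ $\mathcal F_Y$-measurable. Then $Rf=RKe=\alpha f-\beta e$, and $R^2=I$ gives $(\alpha+i\beta)^2=1$ on $F$. Hence $\beta=0$, $\alpha=\pm1$ and $Ry=\alpha y$.

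Thus $R$ does not enlarge supports, and so it commutes with all band projections. It is therefore a multiplication operator. Taking $y=\chi_{H_Y}$ shows that the multiplier is $\mathcal F_Y$-measurable. We conclude that $T\chi_ET^{-1}=\chi_{\Phi(E)}$, where $\Phi(E)\in\mathcal F_Y|H_Y$. The same argument for $T^{-1}$ shows that $\Phi$ is an isomorphism of measure algebras. The formula $T(\varphi x)=\Phi(\varphi)Tx$ follows.

Let $x\in X(H_X)$. Put $e=(x-[x])/[x-[x]]$ where the denominator is nonzero, and $e=0$ elsewhere. The fibrewise reflection $Vz=z-2(z|e)e$ is an isometry with $Vx=[x]$. It fixes $X(N_X)$ and commutes with $\mathcal F_X$-measurable multipliers. Hence Lemma 3.2 applies to $TVT^{-1}$, and
$$[Tx]=[T([x])]=\Phi([x])\,[T\chi_{H_X}],$$
the last equality following by truncation of $[x]$. Take $c=[T\chi_{H_X}]$. It is strictly positive on $H_Y$, because $T$ is onto. ∎

## 4. Set functions with values in the plane

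Let $Q=\{(\xi,\eta)\in\mathbb R^2:\xi\eta\ge0\}$, and let $|\cdot|$ be the Euclidean norm. A *charge* is an additive map $v:\mathcal A\to\mathbb R^2$. We write $v(h)$ for the integral of a locally constant function $h$, and define the charge $hv$ by $(hv)(A)=v(h\chi_A)$.

We call $v$ *tame* if
$$\liminf_n\sum_{A\in\mathcal P_n}|v(A)|^2<\infty.$$
We call it *collinear* if its values lie on one line through the origin. Signs span the locally constant functions. So $v$ is collinear provided that, for any two signs $h_1,h_2$, there are lines through the origin passing arbitrarily close to both $v(h_1)$ and $v(h_2)$.

**Lemma 4.1.** *Let $|e|=1$, $\delta>0$ and $L\ge4(|z|+\delta)$. If every point of $z+[-L,L]e$ is within $\delta$ of $Q$, then $z$ is within $3\delta$ of $\mathbb Re$.*

*Proof.* Put $s(\xi,\eta)=\xi+\eta$. Then $|s(w)|\le\sqrt2|w|$ for all $w$, and $|q|\le|s(q)|$ for $q\in Q$. Take $q\in Q$ within $\delta$ of $z+Le$. We get
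$$L|s(e)|\ge L-(1+\sqrt2)(|z|+\delta)>|s(z)|.$$
So the segment contains a point $z'$ with $s(z')=0$. If $q'\in Q$ is within $\delta$ of $z'$, then $|q'|\le\sqrt2\delta$. Hence $|z'|\le3\delta$. ∎

**Lemma 4.2.** *Let $v$ be tame, with $v(h)\in Q$ for every sign $h$. If $v$ has unbounded variation, then it is collinear.*

*Proof.* Fix signs $h_1,h_2$ and $\delta>0$. There are $M$ and arbitrarily large $n$ with $\sum_{A\in\mathcal P_n}|v(A)|^2\le M$. Take such an $n$, with $h_1,h_2$ constant on the cells. Call a cell *small* if $|v(A)|\le\delta$. The sum of $|v(A)|$ over the remaining cells is at most $M/\delta$. Let
$$Z=\Big\{\sum_{A\text{ small}}\theta_Av(A):|\theta_A|\le1\Big\}.$$
This set is convex and symmetric. Since the variation is unbounded, it contains a segment $[-2L,2L]e$ with $|e|=1$, where $L\to\infty$ as $n\to\infty$.

Each point of $Z$ has a representation in which all but at most two of the $\theta_A$ are $\pm1$: take an extreme point of the set of its representations. So it is within $2\delta$ of a sum in which every $\theta_A=\pm1$.

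For $h=h_1$ or $h_2$, write $v(h)=z_0+z_1$, where $z_1\in Z$ is the contribution of the small cells. Both $z_0$ and $z_1$ are bounded independently of $n$. By hypothesis, every point of $z_0+Z$ is within $2\delta$ of $Q$. This set contains $z_0+[-L,L]e$ and $z_0+\frac12z_1+[-L,L]e$.

For large $n$, Lemma 4.1 places both $z_0$ and $z_0+\frac12z_1$ within $6\delta$ of $\mathbb Re$. Hence $v(h_1)$ and $v(h_2)$ are within $18\delta$ of this line. ∎

We need two facts about groups generated by orthogonal reflections of $\mathbb R^m$.

* An infinite irreducible such group is dense in $O(m)$ (Eaton and Perlman [3]).
* A finite irreducible such group with $m\ge5$ is a Weyl group, by the classification [7, Chapter 2]. So if $e,q$ are unit normals of two of its reflections, then $4\langle e,q\rangle^2$ is an integer.

The second fact is the source of the number four.

**Proposition 4.3.** *Let $p:\mathcal A\to[0,1]$ be additive, with $p(\Delta)=1$. Let $\Gamma$ be the group of transformations of charges generated by the maps $w\mapsto hw$, for signs $h$, and by the involution*
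$$(r_pw)(A)=w(A)-2p(A)w(\Delta).$$
*Suppose $v$ is tame and $(\gamma v)(\Delta)\in Q$ for all $\gamma\in\Gamma$. Then $v$ is collinear in each of the following cases:*

*(a) there are five disjoint clopen sets on which $p$ is positive;*

*(b) the number of cells $A\in\mathcal P_n$ with $v(A)\ne0$ tends to infinity.*

*Proof.* (a) First let $C_1,\dots,C_m$ be a clopen partition with $m\ge5$ and all $p_i=p(C_i)>0$. Define $a,b\in\mathbb R^m$ by $(a_i,b_i)=v(C_i)/\sqrt{p_i}$, and let $q=(\sqrt{p_i})_i$, a unit vector. The sign $1-2\chi_{C_i}$ acts on both $a$ and $b$ as the reflection with normal $e_i$, and $r_p$ acts as the reflection with normal $q$. Also $v(\Delta)=(\langle a,q\rangle,\langle b,q\rangle)$.

These reflections generate an irreducible group. Indeed, an invariant subspace must be a coordinate subspace, and $q$ has no zero coordinate. For some $i$ we have $0<\langle e_i,q\rangle^2=p_i\le1/5$. So the group is infinite, and hence dense in $O(m)$. The hypothesis now gives $\langle a,e\rangle\langle b,e\rangle\ge0$ for every $e\in\mathbb R^m$. Therefore $a,b$ are linearly dependent, and the vectors $v(C_i)$ lie on one line through the origin.

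For large $n$, the partition $\mathcal P_n$ has at least five cells $C_i$ with $p(C_i)>0$. We may attach its $p$-null cells to these in any way. Thus, for $i\ne j$,
$$\det\big(v(C_i)+v(D),\,v(C_j)+v(D')\big)=0$$
whenever $D,D'$ are disjoint and each is either empty or a $p$-null cell; the remaining null cells are attached to a third $C_k$. By bilinearity, the values of $v$ on any two cells are linearly dependent. So $v$ is collinear.

(b) By (a), we may suppose that each $\mathcal P_n$ has at most four cells on which $p$ is positive. Fix signs $h_1,h_2$ and $\delta>0$. By tameness there is a cell $A$, on which $h_1$ and $h_2$ are constant, with $p(A)=0$ and $0<|v(A)|\le\delta$.

The element $\gamma=(2\chi_A-1)r_p$ of $\Gamma$ satisfies
$$(\gamma w)(\Delta)=w(\Delta)+2w(A),\qquad(\gamma w)(A)=w(A).$$
Applying its powers to $h_iv$ gives $v(h_i)+2kv(A)\in Q$ for all $k\in\mathbb Z$. So the whole line $v(h_i)+\mathbb Rv(A)$ is within $\delta$ of $Q$. By Lemma 4.1, both $v(h_i)$ are within $3\delta$ of $\mathbb Rv(A)$. ∎

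## 5. Isometries off the Hilbert part

Let $T:X\to Y$ be a surjective isometry, and put $S=(T^{-1})':X'\to Y'$. To a norming pair $(z,z^*)$ and a point $t$ we associate the charge
$$v_t^{z,z^*}(A)=\big(T(\chi_Az)(t),\,S(\chi_Az^*)(t)\big).$$
We write $v_t^j$ when the pair is $(x_j,x_j^*)$. Only countably many pairs will occur, so all exceptional null sets may be discarded together.

**Lemma 5.1.** *For almost every $t$, the charge $v_t^{z,z^*}$ is tame, and $v_t^{z,z^*}(h)\in Q$ for every sign $h$.*

*Proof.* The pair $(T(hz),S(hz^*))$ is norming, so the product of its members is nonnegative a.e. Next, average over the signs $h$ which are constant on the cells of $\mathcal P_n$. Khintchine's inequality gives
$$\int\Big(\sum_{A\in\mathcal P_n}|T(\chi_Az)|^2\Big)^{1/2}\le\sqrt2\,\operatorname{Ave}_h\|T(hz)\|_1\le\sqrt2.$$
The same holds for $S$. Fatou's lemma now gives tameness. ∎

**Lemma 5.2.** *Let $B\subset N_Y$, and suppose $v_t^j$ is collinear for all $j$ and all $t\in B$. Then $\Sigma_T(t)$ is a single point for almost every $t\in B$.*

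*Proof.* Since $T$ and $S$ are onto, neither coordinate of $v_t^j$ vanishes identically, for almost every $t$. So there are nonvanishing measurable functions $c_j$ on $B$ with
$$S(hx_j^*)=c_jT(hx_j)\quad\text{on }B.$$
This holds first for locally constant $h$, and then by density for all bounded $h$.

Put $\rho_j=x_j^*/x_j$. If $f$ is bounded and supported in $\{1/n\le x_j,x_j^*\le n\}$, then on $B$
$$c_0T(\rho_jf)=S(\rho_jf)=S\big((f/x_j)x_j^*\big)=c_jTf.$$
By Lemma 2.3, each set $E=\rho_j^{-1}(J)$ has the following property: there is $E'\subset B$ with $\chi_BT\chi_E=\chi_{E'}T$.

The sets with this property form a $\sigma$-algebra, by Lemma 2.1. It contains $\mathcal F_X$, and hence all Borel subsets of $N_X$. It also contains the Borel subsets of $H_X$, since $\chi_BT\chi_{H_X}=0$ by Theorem 3.5. So every clopen set $E$ has the property. This says that $\Sigma_T(t)\subset E$ for almost every $t\in E'$, and $\Sigma_T(t)\subset E^c$ for almost every $t\in B\setminus E'$. The lemma follows. ∎

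For $A\in\mathcal A$ put $R_A=T\chi_AT^{-1}$, so that $R_A'=S\chi_AS^{-1}$. For an operator $W$ on $Y$ or $Y'$, put
$$D_n(W)=\sum_{C\in\mathcal P_n}\chi_CW\chi_C.$$
This is the average of $hWh$ over the signs $h$ which are constant on the cells of $\mathcal P_n$.

**Lemma 5.3.** *For almost every $t\in N_Y$ there is an additive $p_t:\mathcal A\to[0,1]$, with $p_t(\Delta)=1$, such that*
$$D_n(R_A)y(t)\to p_t(A)y(t),\qquad D_n(R_A')y^*(t)\to p_t(A)y^*(t)$$
*in measure on $N_Y$, for all $A\in\mathcal A$, $y\in Y$ and $y^*\in Y'$.*

*Proof.* Fix $A$, and write $R=R_A$. The operator $U=I-2R$ is an isometric involution of $Y$. We apply Lemmas 5.1 and 5.2 to $U$ and to the chosen pairs $(y_j,y_j^*)$ of $Y$.

Consider the set of $t\in N_Y$ at which all the resulting charges have unbounded variation. By Lemma 4.2 they are collinear there. By Lemma 5.2 they are then vector multiples of a point mass, which have bounded variation. So this set is null. We can therefore partition $N_Y$ into sets $B_j$ such that, for $t\in B_j$, both
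$$C\mapsto R(\chi_Cy_j)(t)\quad\text{and}\quad C\mapsto R'(\chi_Cy_j^*)(t)$$
have bounded variation.

Let $C_n(t)$ be the cell of $\mathcal P_n$ containing $t$. The cells $C_n(t)$ decrease, so $D_n(R)y_j(t)=R(\chi_{C_n(t)}y_j)(t)$ converges on $B_j$. Call the limit $p(t)y_j(t)$. Then $D_n(R)y\to py$ on $B_j$ whenever $y=hy_j$ with $h$ locally constant.

If $z_m\to0$ a.e. and the sequence is dominated in $Y$, Lemma 2.1(a) gives
$$\sup_n\|D_n(R)z_m\|_1\le\sup_{|h|\le1}\|R(hz_m)\|_1\to0.$$
So the set of $y$ for which $D_n(R)y\to py$ in measure on $B_j$ is closed under dominated limits. It is therefore all of $Y$. In the same way, $D_n(R')y^*\to p'y^*$ in measure on $N_Y$, for some function $p'$.

For $B\subset N_Y$ we have
$$\int_BD_n(R)\chi_{N_Y}=\int_{N_Y}D_n(R')\chi_B.$$
The integrands are uniformly integrable by Lemma 2.1(b). Hence $\int_Bp=\int_Bp'$, and $p=p'$.

Each $D_n(U)$ is a contraction, so the Fatou property gives $\|(1-2p)\chi_B\|\le\|\chi_B\|$ for every $B\subset N_Y$. Thus $0\le p\le1$. Put $p_t(A)=p(t)$. Additivity in $A$ and the identity $p_t(\Delta)=1$ are immediate. ∎

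The next lemma provides the infinitesimal reflection.

**Lemma 5.4.** *For almost every $t\in N_Y$ and every $j$, the charge $v_t^j$ satisfies the standing hypotheses of Proposition 4.3 with $p=p_t$.*

*Proof.* Let $G$ be the countable group of isometries of $X$ generated by the operators $h$ and $T^{-1}hT$, where $h$ is a sign. It acts on norming pairs by $g(z,z^*)=(gz,(g^{-1})'z^*)$. Fix $j$. Let $\Pi_t$ be the closure, under pointwise convergence on $\mathcal A$, of the set of charges $v_t^{z,z^*}$ with $(z,z^*)$ in the orbit of $(x_j,x_j^*)$.

The set $\Pi_t$ is invariant under multiplication by signs. By Lemma 5.1, $w(\Delta)\in Q$ for all $w\in\Pi_t$, and $v_t^j$ is tame. It remains to show that $\Pi_t$ is invariant under $r_{p_t}$.

Let $(z,z^*)$ be in the orbit. For $C\in\mathcal P_n$, put $g_C=T^{-1}(1-2\chi_C)T$, so that $(g_C^{-1})'=S^{-1}(1-2\chi_C)S$. For $t\in C$,
$$v_t^{g_C(z,z^*)}(A)=v_t^{z,z^*}(A)-2\big(D_n(R_A)Tz(t),\,D_n(R_A')Sz^*(t)\big).$$
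Use Lemma 5.3 and pass to a diagonal subsequence. For almost every $t\in N_Y$ and all $A\in\mathcal A$, the right side converges to
$$v_t^{z,z^*}(A)-2p_t(A)\,v_t^{z,z^*}(\Delta).$$
Thus $r_{p_t}v_t^{z,z^*}\in\Pi_t$. Since $r_{p_t}$ is continuous, it preserves $\Pi_t$. ∎

**Theorem 5.5.** *For almost every $t\in N_Y$, the support $\Sigma_T(t)$ has at most four points, and $p_t(A)>0$ for every clopen set $A$ meeting it. Consequently Theorem 1.1(1) holds.*

*Proof.* We first show that the supports are finite. Where $\Sigma_T(t)$ is infinite, every $v_t^j$ satisfies Proposition 4.3(b), and so is collinear by Lemma 5.4. By Lemma 5.2 this happens only on a null subset of $N_Y$.

This conclusion holds for every surjective isometry, in particular for $I-2R_A$. So, for fixed $A\in\mathcal A$, the rows of $R=R_A$ have finite support a.e. on $N_Y$. The row $C\mapsto R\chi_C(t)$ has mass $\lim_nD_n(R)1(t)=p_t(A)$ at the point $t$ itself. Hence $p_t(A)=0$ implies $t\notin\Sigma_R(t)$.

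Up to a null set, $\{t\in N_Y:p_t(A)=0\}$ is therefore covered by the countably many sets
$$B=\{t\in C\cap N_Y:\ C\cap\Sigma_R(t)=\emptyset\},\qquad C\in\mathcal A.$$
For such a set, put $P=\chi_B$. Then $PR\chi_C=0$, and so $PRP=0$. The isometry $V=-(I-2P)(I-2R)$ thus satisfies
$$PV=P-2PR,\qquad PRV=PR.$$
It follows that $PV^k=P-2kPR$ for all $k\ge1$. These operators are contractions, so $PR=0$. That is, $\chi_BT\chi_A=0$, and $A$ misses $\Sigma_T(t)$ a.e. on $B$. This proves the positivity assertion.

Finally, where $\Sigma_T(t)$ has five or more points, there are five disjoint clopen sets on which $p_t$ is positive. Every $v_t^j$ is then collinear by Proposition 4.3(a). By Lemma 5.2 this too happens only on a null subset of $N_Y$.

Lemma 2.2 gives the representation. Its last assertion, with $D=H_X$, allows us to take the $\sigma_k$ with values in $N_X$. ∎

**Example 5.6.** The following space shows that four terms can be needed; it completes the proof of Theorem 1.1. Give $\mathbb R^4$ the norm
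$$\|\xi\|_E=\max\big(\tfrac12\|\xi\|_\infty,\tfrac14\|\xi\|_1\big).$$
Regard $X=L_1([0,1];E)$ as a function space on $[0,1]\times\{1,2,3,4\}$ with the uniform probability. It is normalized and isomorphic to $L_1$.

If $1\le x\le2$, then $\|x\|=\int x$, so $(x/\|x\|,1)$ is a positive norming pair. The ratios of these pairs generate all Borel sets. Hence $H_X$ is null.

The norm $\|\xi\|_E$ is half the maximum of $\langle\xi,\alpha\rangle$ over the 24 vectors $\alpha=\pm e_i$ and $\alpha=\frac12(\pm1,\pm1,\pm1,\pm1)$. These vectors are permuted by the orthogonal reflection
$$\xi\mapsto\xi-\tfrac12\Big(\sum_i\xi_i\Big)(1,1,1,1).$$
Applied pointwise, this reflection is a surjective isometry of $X$. All its matrix entries are $\pm\frac12$, so every row has a support of four points.

## 6. Isometries onto r.i. spaces

An r.i. space on $I=(0,1)$ or $(0,\infty)$ is a Köthe function space, order-continuous or with the Fatou property, on which the measure-preserving automorphisms of $I$ act isometrically. The same is then true of its Köthe bidual. Finite supports of rows will be regarded as subsets of $I$; they are unaffected by a change of density.

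**Lemma 6.1.** *If $Y$ is an r.i. space whose norm is not a multiple of the $L_2$-norm, then $H_Y$ is null.*

*Proof.* The $\sigma$-algebra $\mathcal F_Y$ does not depend on the normalization, so it is invariant under measure-preserving automorphisms. If it is trivial, Proposition 3.1 shows that the norm is a weighted $L_2$-norm. Invariance makes the weight constant, which is excluded.

So there is $E\in\mathcal F_Y$ such that neither $E$ nor $E^c$ is null. Let $C\subset E$ have sufficiently small measure. Let $\tau$ interchange $C$ with a subset of $E^c$ of equal measure, fixing everything else. Then $C=E\setminus\tau(E)\in\mathcal F_Y$. The same applies to small subsets of $E^c$. Hence $\mathcal F_Y$ contains every Borel set. ∎

*Proof of Theorem 1.2.* By Lemma 6.1 and Theorem 3.5, neither $X$ nor $Y$ has a Hilbert part.

(1) Consider all surjective isometries between r.i. spaces without Hilbert part. Let $m$ be the largest integer such that one of them, say $W:Z_1\to Z_2$, has supports of $m$ points on a set of positive measure. By Theorem 5.5, $m\le4$. Suppose $m\ge2$.

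The inverse $W^{-1}$ also has supports of at least two points on a set of positive measure. Otherwise $W^{-1}y=a\cdot(y\circ\sigma)$ with $a\neq0$ a.e. Disjointness of $W^{-1}y$ and $W^{-1}y'$ would then give $W^{-1}(|y|\wedge|y'|)=0$. So $W$ would preserve disjointness, and its supports would be single points.

Write $\Sigma(s)=\Sigma_{W^{-1}}(s)$. By Lemma 2.2, any fixed finite set misses $\Sigma(s)$ for almost every $s$. By Fubini's theorem, $\Sigma(s_1),\dots,\Sigma(s_m)$ are pairwise disjoint for almost every $(s_1,\dots,s_m)$. Disjoint finite sets can be separated by finite unions of rational intervals, and there are only countably many such unions. Hence there are disjoint sets $D_1,\dots,D_m$ and sets $C_1,\dots,C_m$ of positive measure such that
$$\Sigma(s)\subset D_k\quad(s\in C_k),\qquad|\Sigma(s)|\ge2\quad(s\in C_1).$$
The $C_k$ are necessarily disjoint.

Similarly, there are disjoint rational intervals $E_1,\dots,E_m$, as short as we wish, and a set $B$ of positive measure, such that $\Sigma_W(t)$ has exactly one point in each $E_k$ for $t\in B$. Choose a measure-preserving automorphism $\tau$ with $\tau(E_k)\subset C_k$ modulo null sets, and put $Vz=z\circ\tau$.

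Compose the representations given by Lemma 2.2. For almost every $t\in B$, the support of the row of $WVW^{-1}$ is the disjoint union of the sets $\Sigma(\tau s)$, $s\in\Sigma_W(t)$. It has at least $m+1$ points, contradicting the choice of $m$.

Thus $m=1$, and both $T$ and $T^{-1}$ are elementary, with nonvanishing weights and nonsingular maps. Composing them shows that these maps are mutually inverse a.e.

(2) For $A\in\mathcal A$, the isometry $U=I-2R_A$ of $Y$ is elementary by (1), say $Uy=a\cdot(y\circ\sigma)$. The limit of $D_n(U)1(t)$ is $1-2p_t(A)$. It equals $0$ where $\sigma(t)\ne t$. Where $\sigma(t)=t$ it equals $a(t)$, which is $\pm1$ because $U^2=I$. Hence
$$p_t(A)\in\{0,\tfrac12,1\}.$$
By Theorem 5.5, $\Sigma_T(t)$ has at most two points, and Lemma 2.2 gives the formula.

To see that two terms can be needed, identify $I$ with two copies of an interval, preserving measure. Write functions as pairs $(x_1,x_2)$, and let $X$ be $Y$ with the equivalent norm
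$$\|(x_1,x_2)\|_X=\|(x_1+x_2,\,x_1-x_2)\|_Y.$$
A measurable change of sign in $X$ corresponds in $Y$ to a change of sign combined with a measure-preserving interchange. It is therefore isometric. Every multiplier of modulus at most one is a uniform limit of averages of such changes of sign, so the new norm is a lattice norm. It inherits order continuity or the Fatou property from $Y$. The map $(x_1,x_2)\mapsto(x_1+x_2,x_1-x_2)$ is an isometry of $X$ onto $Y$, and all its supports have two points. ∎
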